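# Casimir force in the $O(n\to\infty)$ film with free surfaces: proof of scaling at all temperatures and an exact law below $T_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Casimir force in a three-dimensional lattice film of thickness $L$ with free surfaces, in the $n\to\infty$ limit of the $O(n)$ model. We prove that $L^3$ times the force converges to a scaling function, with an error $O(L^{-1/5}\ln L)$ that is uniform over all temperatures. The function is the same for fixed-length and $\phi^4$ spins and for all short-range ferromagnetic in-plane couplings. Below the bulk critical temperature $T_c$ we express the leading correction to the Goldstone-mode force through the gap of the film and one universal constant, which we find in closed form. This relation holds from zero temperature to the edge of the finite-size critical region. The two expansions known so far satisfy it as limiting cases.

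## I. Introduction

The thermodynamic analog [1] of the Casimir effect is reviewed in [2]. It has been measured in $^4$He films [3], where the force has a deep minimum below $T_c$ and persists at low temperature. The $n\to\infty$ limit of the $O(n)$ model with free surfaces shares these features. This limit is a spherical model with one constraint per layer [4], and it leads to a self-consistent Schrödinger problem whose potential is singular at the surfaces [5].

Diehl *et al.* [6] and Dantchev, Bergknoff and Rudnick [7] solved the problem numerically and found data collapse near $T_c$. Reference [7] also derived a low-temperature expansion containing a $\ln L$ term that does not scale. The range of validity of that expansion was then disputed [8,9]. Rutkevich and Diehl [10] obtained the low-temperature asymptotics of the spectrum and of the force inside the scaling regime. They worked in the continuum and assumed that the continuum limit exists. To our knowledge there has been no proof that the lattice force has a scaling limit, and no formula that covers the temperatures between the regimes of [7] and [10].

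The present article supplies both. The main tool is a comparison principle, which we deduce from a theorem of Chen on inverse $M$-matrices [11]. It lets us enclose a free surface between two regular walls, much as Loewner and Nirenberg enclosed solutions that blow up at a boundary [12].

## II. Definition of the model

The layers are labeled $i=1,\dots,L$, and $d_i=\min(i,L+1-i)$. Let $H=-\Delta+V$, where $V$ is diagonal and $\Delta$ is the second difference with zero boundary values at $0$ and $L+1$. The reduced free energy per unit area and per component is [6,7]

$$
f(L)=\max_{V:\,H\ge0}S(V),\qquad S(V)=\frac12\int\rho(ds)\ln\det(H+s)-\frac12\sum_i\Big(RV_i+\frac\alpha2V_i^2\Big).\tag{2.1}
$$

Here $\rho$ is the distribution of the in-plane dispersion, which is $s=4-2\cos q_x-2\cos q_y$ on the cubic lattice. The maximizer obeys

$$
g(H)_{ii}=R+\alpha V_i,\qquad g(t)=\int\frac{\rho(ds)}{s+t}.\tag{2.2}
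$$

For $\alpha=0$ and $R=\beta J>0$ this is the model of [7], up to a term proportional to $L$, with $V_i=2\Lambda_i-6$. For $\alpha>0$ it is the lattice $\phi^4$ model of [6] with coupling $6/\alpha$.

We allow any translation-invariant, finite-range ferromagnetic couplings that connect the sites of a layer. Then $\rho$ is a finite measure of bounded support. We choose the unit of area so that $\rho(ds)=[1+O(s)]\,ds/4\pi$ near $s=0$, as on the cubic lattice.

Define $\kappa(t)$ and $\sigma(t)$ by $\cosh\kappa=1+t/2$ and $\sigma=\sinh\kappa$, and put

$$
B(v)=\frac12\int\rho(ds)\,\kappa(s+v)-\frac12\Big(Rv+\frac\alpha2v^2\Big),\qquad w(v)=\int\frac{\rho(ds)}{2\sigma(s+v)}.\tag{2.3}
$$

The bulk free energy is $f_b=\max_{v\ge0}B(v)=B(v_b)$, and the critical coupling is $R_c=w(0)$. Our temperature variables are

$$
m=4\pi(R_c-R),\qquad x=mL,\qquad \mu=\max(-m,0),\qquad y=\mu L.\tag{2.4}
$$

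Thus $x$ is $R/R_c$ times the scaling variable of [7]. One has $w(v)=R_c-\sqrt v/4\pi+O(v)$. For $m\le0$, $v_b=0$. For $m>0$, $w(v_b)=R+\alpha v_b$, which gives $v_b=m^2+O(m^3)$.

As in [7], the force per unit area is a central difference:

$$
\beta F_{\rm Cas}=-\tfrac12[P(L)+P(L-1)],\qquad P(L)=f(L+1)-f(L)-f_b.\tag{2.5}
$$

We write $\lambda$ for the lowest eigenvalue of $H$, the gap of the film. The notation $X\lesssim Y$ means $X\le CY$. All constants, including those in $O(\cdot)$, may depend on $\rho$ and $\alpha$ but **not on $R$ or $L$**. Throughout, $L$ exceeds a fixed constant $L_0$.

## III. Results on the Casimir force

### A. Scaling and universality

*There is a continuous function $\vartheta\le0$, independent of $\rho$ and $\alpha$, such that at every temperature*

$$
\big|L^3\beta F_{\rm Cas}-\vartheta(x)\big|\lesssim L^{-1/5}\ln L.\tag{3.1}
$$

The function $\vartheta$ is determined by a continuum problem with bounded potentials. For $0<\ell<L/4$ let $d(z)=\min(z,L-z)$, and consider functions on $(0,L)$ with

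$$
W(z)=0\ \text{ if }d(z)\le\ell,\qquad 0\le W(z)\le\frac{\pi^2}{\max[\ell,\,d(z)-\ell]^2}\ \text{ otherwise}.\tag{3.2}
$$

Let $p^2=s+\max(m,0)^2$, let $\mathcal G$ be the Dirichlet Green function of $-\partial_z^2+p^2$, and let $X=W^{1/2}\mathcal GW^{1/2}$. Put $\chi(a)=a+\ln(1-a)$, with $\chi=-\infty$ for $a\ge1$, and define

$$
\mathcal F(m,\ell,L)=\frac1{8\pi}\sup_W\Big\{\mu\int W\,dz+\int_0^\infty ds\Big[\ln(1-e^{-2pL})+{\rm Tr}\,\chi(X)-\int W\Big(\mathcal G(z,z)-\frac1{2p}\Big)dz\Big]\Big\}.\tag{3.3}
$$

Then

$$
\vartheta(x)=\lim_{j\to\infty}\vartheta_{1/j}(x),\qquad \vartheta_a(x)=\frac{\mathcal F(x,a,1)-\mathcal F(x,a,1+a)}a.\tag{3.4}
$$

To prove these statements we regularize the walls. For integer $\ell$, let $f^\ell(L)$ be the maximum of $S$ under the restrictions

$$
V_i\ge v_b\quad(d_i\le\ell),\qquad V_i\ge v_b-\pi^2/\ell^2\quad(d_i>\ell),\tag{3.5}
$$

and define $P^\ell$ from $f^\ell$ as in Eq. (2.5). Appendices A, B and C establish, respectively,

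$$
P(L)\le P^\ell(L)\le P(L-4\ell),\tag{3.6}
$$

$$
0\le P(L-1)-P(L)\lesssim L^{-4}\ln L\qquad(|m|\le1),\tag{3.7}
$$

$$
f^\ell(L)=Lf_b+{\rm const}+\mathcal F(m,\ell,L)+O(\ell^{-3}\ln\ell)\qquad(|m|\ell\le1,\ \ell\text{ large}).\tag{3.8}
$$

The constant in Eq. (3.8) does not depend on $L$.

Take $a=\ell/L\le1/8$ and average $P^\ell$ over the thicknesses $L,\dots,L+\ell-1$. By Eqs. (3.6) and (3.7) the average is $P(L)+O(\ell L^{-4}\ln L)$. It can also be evaluated from Eq. (3.8). Since $\mathcal F$ scales as an inverse length squared, we get

$$
L^3P(L)=-\vartheta_a(x)+O\big[(a+a^{-4}L^{-1})\ln L\big]\qquad(|x|\le1/a).\tag{3.9}
$$

Fix $x$ with $|x|\le L^{1/5}$ and choose $\ell=\lfloor L^{4/5}\rfloor$. The same $a$ is available for every multiple of $L$. If $L\le L'\le2L$, the scaled forces at $L$ and at $L'$ are therefore both within $O(L^{-1/5}\ln L)$ of the scaled force at $LL'$. Summing over successive doublings shows that the limit exists and is approached at this rate. Equation (3.9) with $L=j^5$ and $\ell=j^4$ gives Eq. (3.4), which contains neither $\rho$ nor $\alpha$.

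It remains to treat $|x|>L^{1/5}$. For $x\ge1$, Appendix B gives

$$
0\le-L^3\beta F_{\rm Cas}\lesssim1/\min(x,L).\tag{3.10}
$$

For large negative $x$, Eqs. (3.11) and (3.13) below give $L^3\beta F_{\rm Cas}=-\zeta(3)/8\pi+O(y^{-1}\ln y+L^{-2})$. Both estimates pass to $\vartheta$, so Eq. (3.1) holds in these ranges too.

Finally, $\vartheta$ is a locally uniform limit of continuous functions. It is nonpositive because $P\ge0$ (Appendix B), in agreement with reflection positivity [13].

### B. The Casimir force below $T_c$

*Let $q=y+\ln(L^2\lambda)$. Whenever $y$ exceeds a fixed constant,*

$$
\beta F_{\rm Cas}=-\frac{\zeta(3)}{8\pi L^3}\Big[1+\frac{3(q+c_0)}y+O\Big(\frac{\ln^2y}{y^2}+\frac1{L^2}\Big)\Big],\tag{3.11}
$$

*where*

$$
c_0=\gamma_E+2\ln2-\frac{11}6-\frac{\zeta'(3)}{\zeta(3)}\simeq0.2950\tag{3.12}
$$

*and $\gamma_E$ is Euler's constant. Moreover,*

$$
q=\ln\min(y,L)+O(1).\tag{3.13}
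$$

The derivation is in Appendix D. Equation (3.13) says that the gap is of order $\min(y,L)\,e^{-y}/L^2$. In terms of $\xi=\lambda^{-1/2}$, and with the same relative error, Eq. (3.11) reads

$$
\beta F_{\rm Cas}\simeq-\frac{\zeta(3)}{8\pi L_*^3},\qquad L_*=\frac{2\ln(\xi/L)-c_0}{4\pi(R-R_c)}.\tag{3.14}
$$

To this order, all nonuniversal effects of the surface layers enter through $\xi$ alone.

Two published expansions provide independent checks.

1. For $T\to0$, Ref. [7] gives $q=\ln L+\frac32\ln2-\frac12K(1/2)=\ln L+0.1968$, where $K$ is the complete elliptic integral. Hence $q+c_0=\ln L+0.4918$. The separate calculation of the force in [7] gives $\ln L+0.0224639/0.0456727=\ln L+0.4918$.
2. In the scaling regime, Ref. [10] gives $q=\ln y+1-\ln\pi$. Equation (3.11) then reproduces the $1/x$ term of the force found there.

Equations (3.11) and (3.13) also decide the question debated in [8,9]. The coefficient of $\ln L$ found in [7] is correct at every fixed $T<T_c$. The constant that accompanies it cannot be independent of temperature, because it behaves as $\ln\mu+O(1)$ when $T\to T_c$. Furthermore, for large $y\le L^2$,

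$$
L^3\beta F_{\rm Cas}-\vartheta(-y)=\frac{3\zeta(3)}{8\pi y}\big[\ln\max(\mu,1)+O(1)\big].\tag{3.15}
$$

The crossover between the two expansions thus occurs at $\mu$ of order one, as was argued and seen numerically in [8]. The spreading of the scaled curves reported in [7] is real, but it is $O(1/L)$ at fixed temperature.

## IV. Conclusions and discussion

The Casimir force of the lattice $O(n\to\infty)$ film has a universal scaling limit, which is approached uniformly over the whole temperature axis. In particular the Casimir amplitude $\vartheta(0)/2$, computed numerically in [6,7], exists and is universal. By Eqs. (3.10)–(3.13), $\vartheta$ tends to zero as $x\to\infty$ and tends to $-\zeta(3)/8\pi$ from below as $x\to-\infty$. It therefore has a minimum that lies strictly below the Goldstone value.

We do not expect the exponent $1/5$ to be optimal. Reference [6] finds corrections of order $L^{-1}\ln L$, and Eq. (3.15) excludes any uniform rate better than $L^{-1}$. We have not treated enhanced surface couplings or finite $n$.

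## Appendix A: On the monotonicity properties of the model

***Derivation of the comparison principle***

For an "obstacle" $b\in[-\infty,\infty)^L$, let $f[b]$ be the maximum of $S$ over $V\ge b$. Put $\eta_i=-2\,\partial S/\partial V_i=R+\alpha V_i-g(H)_{ii}$. The Jacobian of $\eta$ is $K+\alpha$, where

$$
K_{ij}=\int\rho(ds)\,\big[(H+s)^{-1}_{ij}\big]^2
$$

is positive definite. Hence $S$ is strictly concave. It tends to $-\infty$ at large $V$, and $g(0^+)=\infty$, so there is a unique maximizer and it has $H>0$. The maximizer is characterized by $\eta\ge0$, with $\eta_i=0$ wherever $V_i>b_i$. It is locally Lipschitz in $b$, and $\partial f[b]/\partial b_i=-\eta_i/2$.

A symmetric $M$-matrix is a positive definite matrix with nonpositive off-diagonal entries. Its inverse has nonnegative entries. We use the following theorem [11]: *if $\mathcal C^{-1}$ is an $M$-matrix, then so is the inverse of the entrywise square of $\mathcal C$.*

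Apply it to the covariance $\mathcal C$ of a film whose layers are finite tori. The entrywise square of $\mathcal C$ preserves the vectors that are constant on each layer. Its action on them tends to a positive multiple of $K$ as the tori grow. Hence $K^{-1}$ is an $M$-matrix. So is $Q=(K+\alpha)^{-1}$, because for $\alpha>0$ one has $Q=\alpha^{-1}-\alpha^{-2}(K^{-1}+\alpha^{-1})^{-1}$.

Now raise a single $b_j$, and let a dot denote $\partial/\partial b_j$ at a point of differentiability. Let $I=\{i:\eta_i>0\}$. On $I$ we have $\dot V_i=\delta_{ij}$. Off $I$ the nonnegative function $\eta_i$ is at a minimum, so $\dot\eta_i=0$. From $\dot V=Q\dot\eta$ we obtain

$$
\dot\eta_I=(Q_{II})^{-1}\dot V_I\ge0,\qquad \dot V_i=\sum_{k\in I}Q_{ik}\dot\eta_k\le0\quad(i\notin I).
$$

This proves two statements:

(i) Raising $b_j$ does not increase any $V_i$ with $i\ne j$.

(ii) The mixed second differences of $f[b]$ with respect to distinct layers are nonpositive.

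Letting $b_j\to\infty$ deletes layer $j$. Indeed, apart from a function of $b_j$ alone, $S$ converges locally uniformly to the functional of the remaining layers, and by strict concavity the maximizers converge. We may therefore allow $b_j=+\infty$.

***Derivation of bounds on the potential***

Assume $b\le v_b$. Statement (i) also holds for a ring of layers. On a ring the unrestricted maximizer is a constant, which tends to $v_b$ as the ring grows. The film is obtained from the ring by raising obstacles, so

$$
V_i\le v_b.\tag{A1}
$$

Let $h>0$ be the ground state of $H$, with $\max h=1$, and let $G(t)=(H-\lambda+t)^{-1}$. Writing trial vectors as $h\varphi$ gives

$$
\frac{h_i^2}{G_{ii}(t)}=\min_{\varphi_i=1}\Big[\sum_{j=1}^{L-1}h_jh_{j+1}(\varphi_{j+1}-\varphi_j)^2+t\sum_{j=1}^Lh_j^2\varphi_j^2\Big].\tag{A2}
$$

At a maximum of $h$, the choice $\varphi_j=e^{-\kappa|j-i|}$ gives $G_{ii}\ge1/2\sigma$. Hence $w(\lambda)\le g(H)_{ii}\le R+\alpha v_b$, and therefore $\lambda\ge v_b$.

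The lowest eigenvalue of $-\Delta$ on $d$ layers is less than $\pi^2/d^2$. A film of $d$ layers must therefore have a layer with $V>v_b-\pi^2/d^2$. Suppose that, in a thicker film, $b$ is constant on $|j-i|<d$. Delete all layers outside a window of $d$ layers, placed so that this particular layer falls on $i$. By (i),

$$
V_i>v_b-\pi^2/d^2.\tag{A3}
$$

For the unrestricted film it follows that

$$
0\le\lambda-v_b\le\frac{\pi^2}{L^2},\qquad 0\le U_i\equiv\lambda-V_i=-\frac{(\Delta h)_i}{h_i}\le\frac{2\pi^2}{d_i^2}.\tag{A4}
$$

Thus $h$ is concave. By uniqueness it is also symmetric.

***Derivation of Eq. (3.6)***

Call a *wall* a sequence of obstacles that is $+\infty$ outside the film, does not increase inward, and is $-\infty$ after finitely many layers. Moving the right wall outward by one layer lowers $b$. By (ii), the resulting change of $f[b]$ is a nondecreasing function of the obstacles of the left wall. The same change results from moving the left wall, so it is also nondecreasing in the obstacles of the right wall. In particular $P(L)\le P(L-1)$.

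By Eq. (A3), the restriction (3.5) is inactive where $d_i\ge2\ell$. It can therefore be dropped for $d_i>2\ell$. What remains on each side is a wall that lies between the original free surface and a free surface $2\ell$ layers further in. This proves Eq. (3.6).

## Appendix B: On the Green function and the force

***Derivation of estimates for $G_{ii}$***

Consider any symmetric $h$ with $\max h=1$ and $0\le U_j\lesssim d_j^{-2}$. Put $\hat\kappa=\min(\kappa,1)$ and $\delta_j=1-h_j^2$. A bar refers to the flat profile $h\equiv1$, for which

$$
\bar G_{ii}=\frac{\cosh\kappa L+\cosh\kappa(L+1-2i)}{2\sigma\sinh\kappa L}.\tag{B1}
$$

We claim that

$$
|G_{ii}/\bar G_{ii}-1|\lesssim(1+\hat\kappa d_i)^{-2}.\tag{B2}
$$

Suppose that, in addition,

$$
\delta_j\lesssim\frac1{\mu d_j}\ \text{ for all }j,\qquad U_j\lesssim\frac1{\mu d_j^3}\ \text{ for }d_j\ge2,\tag{B3}
$$

and that $\mu d_i$ exceeds a large constant $y_0$. Then the right side of Eq. (B2) may be multiplied by $\epsilon(d_i)$, where $\epsilon(d)=\ln(\mu d)/(\mu d)$. We call this the refined form of Eq. (B2).

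Write $d=d_i$. Label the terms of Eq. (A2) by their positions $e$, which are half-integers for bonds. Let $\theta_e$ be $h_j^2/h_i^2$ for a site and $h_jh_{j+1}/h_i^2$ for a bond. Let $\omega_e$ be the fraction of the flat minimum that is contributed by term $e$. Then

$$
\Big(\sum_e\omega_e/\theta_e\Big)^{-1}\le\bar G_{ii}/G_{ii}\le\sum_e\omega_e\theta_e.\tag{B4}
$$

The upper bound uses the flat minimizer $\bar\varphi$ as a trial vector. The lower bound is the Cauchy–Schwarz inequality, since the flat bilinear form of $\bar\varphi$ with any admissible $\varphi$ equals $1/\bar G_{ii}$.

On each side of $i$, $\bar\varphi$ is a hyperbolic cosine. Hence $\omega_e\lesssim\max(\hat\kappa,1/L)\exp(-\hat\kappa|e-i|)$. In the window $|e-i|\le d/4$, the weights of two terms that are mirror images about $i$ differ by $O(d^{-1}e^{-c\hat\kappa d})$.

Before using the lower bound we drop $j_0\le d/2$ layers at each end. This can only decrease the minimum, and it changes $\bar G_{ii}$ by a relative amount $O[(j_0/d)e^{-c\hat\kappa d}]$. The bounds on the weights remain true. In the general case we take $j_0=\lfloor d/2\rfloor$. In the refined case we drop the layers with $\mu d_j<y_0/2$. Either way $\theta_e\gtrsim1$ on the remaining terms. This gives $G_{ii}\lesssim\bar G_{ii}$, which is Eq. (B2) for $\hat\kappa d\le1$.

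Set $A=1$ in the general case and $A=1/\mu d$ in the refined case. Concavity and the bound on $U$ give, in the window,

$$
\theta_e^{\pm1}=1\pm\gamma(e-i)+O\big[A(e-i)^2/d^2\big],\qquad|\gamma|\lesssim A/d.
$$

By the mirror property, the linear term contributes $O(Ae^{-c\hat\kappa d})$ to the sums in Eq. (B4). The remainder contributes $O[A(1+\hat\kappa d)^{-2}]$.

Outside the window, concavity gives $\theta_e\lesssim(1+|e-i|/d)^2$. These terms contribute $O(e^{-c\hat\kappa d})$ when $\hat\kappa d\ge1$. In the refined case we use instead $|\theta_e-1|\lesssim\delta_i+\delta_j$, with $j$ the site of term $e$ nearest to a wall. Since $\sum_{j\le d}\delta_j\lesssim d\,\epsilon(d)$, the contribution is $O[\epsilon(d)e^{-c\hat\kappa d}]$. Both claims follow.

***Derivation of a reflection formula***

Return to the actual ground state. Let $N=\lfloor L/2\rfloor$, $k_0=L-2N+1$ and $U_*=\max(U_N,U_{N+1})$. For $k\ge0$ form the profile

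$$
h^{(k)}=(h_1,\dots,h_{N-1},h_N,\dots,h_N,h_{N-1},\dots,h_1),
$$

in which $h_N$ occurs $k+1$ times. The potential $V^{(k)}=\lambda+\Delta h^{(k)}/h^{(k)}$ has lowest eigenvalue $\lambda$. It is therefore an admissible trial potential for $2N-1+k$ layers.

Put $t=s+\lambda$, and let $M=1/(2G_{NN})$ for the profile $h^{(0)}$. Eliminating the outer $N-1$ layers on each side leaves a chain of $k+1$ layers. For $k\ge1$ its diagonal entries are $M+\cosh\kappa$ at the ends and $2\cosh\kappa$ inside. For $k=0$ its only entry is $2M$. In both cases its determinant is

$$
\frac{(\sigma+M)^2}{2\sigma}\,e^{k\kappa}\big(1-r^2e^{-2k\kappa}\big),\qquad r=\frac{\sigma-M}{\sigma+M}.
$$

With $U_0=1-h_{N-1}/h_N\lesssim U_*$, the potential on this chain is $\lambda-U_0$ at the ends and $\lambda$ inside. For $k=0$ it is $\lambda-2U_0$. Therefore

$$
S(V^{(k)})={\rm const}+kB(\lambda)+E(k)+O(U_*^2),\qquad E(k)=\frac12\int\rho(ds)\ln\big(1-r^2e^{-2k\kappa}\big).\tag{B5}
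$$

For even $L$, $V^{(k_0)}$ is the maximizer. For odd $L$, give the central entry of $h^{(2)}$ the value $ah_N$, with $1\le a\le2$. The three-layer determinant becomes $Z[tZ+(2M+t)/a]$, with $Z=M+t/2+a$. The three potentials become $\lambda-U_0+a-1$ (twice) and $\lambda-2+2/a$. Hence $|\partial_a^2S|\lesssim1+|R+\alpha\lambda|\lesssim1+\mu$. Since $S$ is stationary at the true value $a=1+O(U_*)$, we have for either parity

$$
S(V^{(k_0)})=f(L)+O[(1+\mu)U_*^2].
$$

Using $V^{(k_0\pm1)}$ as trial potentials now gives

$$
\begin{aligned}
P(L)&\ge B(\lambda)-f_b+E(k_0+1)-E(k_0)-C(1+\mu)U_*^2,\\
P(L-1)&\le B(\lambda)-f_b+E(k_0)-E(k_0-1)+C(1+\mu)U_*^2.
\end{aligned}\tag{B6}
$$

Equation (A2) gives $M\le\bar M=\sigma\tanh\kappa(N-\frac12)$. Together with Eq. (B2) this yields

$$
0<r\lesssim(1+\hat\kappa L)^{-2},\qquad1-r\gtrsim\min(1,\kappa L).\tag{B7}
$$

For $|m|\le1$ we find $|E''|\lesssim\int\rho(ds)\,\kappa^2r^2/(1-r)^2\lesssim L^{-4}\ln L$. Subtracting the two lines of Eq. (B6) proves Eq. (3.7).

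The function $E$ is increasing, and $\lambda\to v_b$ as $L\to\infty$. The first line of Eq. (B6) thus gives $\liminf P\ge0$. Since $P$ is nonincreasing, $P\ge0$.

For $x\ge1$ we have $\hat\kappa\gtrsim\min(m,1)$. Since $B(\lambda)\le f_b$, the second line gives

$$
P(L-1)\lesssim\int\rho(ds)\,\frac{\hat\kappa r^2}{1-r}+L^{-4}\lesssim\frac{L^{-4}}{\min(m,1)}.
$$

This proves Eq. (3.10).

## Appendix C: On the continuum limit with regular walls

Assign layer $i$ to the cell $(i-1,i]$ and write $V_i=v_b-W_i$. By Eqs. (A1) and (A3), the maximizer under (3.5) defines a step function in the class (3.2). Conversely, the cell averages of any function in that class satisfy (3.5). Both problems are thus maximizations over the same class. In this class $\int W\lesssim\ell^{-1}$ and $\int W^2\lesssim\ell^{-3}$.

Let $G^0=(-\Delta+s+v_b)^{-1}$, regarded as a kernel that is constant on cells, and put $Y=W^{1/2}G^0W^{1/2}$. The nonzero spectrum of $Y$ is that of the corresponding matrix built from the cell averages. Since $\det(-\Delta+t)=\sinh\kappa(L+1)/\sigma$, we have, with $t=s+v_b$,

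$$
\begin{aligned}
S={}&Lf_b+{\rm const}+\frac\mu{8\pi}\sum_iW_i-\frac\alpha4\sum_iW_i^2\\
&+\frac12\int\rho(ds)\Big[\ln\big(1-e^{-2\kappa(L+1)}\big)+{\rm Tr}\,\chi(Y)-\sum_iW_i\Big(G^0_{ii}-\frac1{2\sigma}\Big)\Big].
\end{aligned}\tag{C1}
$$

We compare this with Eq. (3.3) term by term. The $\alpha$ term is $O(\ell^{-3})$, and the logarithmic terms differ by $O(L^{-3})$.

Fix a small $p_0$. For $p>p_0$ the terms linear in $W$ under the $s$ integral are exponentially small in $\ell$. The traces there are bounded by squared Hilbert–Schmidt norms, which are $O[(p\ell)^{-3}]$. This region thus contributes $O(\ell^{-3})$ to either problem.

For $p\le p_0$ one has $\kappa=p+O(p^2)$. Moreover, $G^0_{ij}$ equals $\kappa/\sigma$ times the continuum Green function with parameter $\kappa$ on $(0,L+1)$. Differentiating $\mathcal G=\sinh(pz_<)\sinh p(L-z_>)/(p\sinh pL)$ with respect to $z$, $z'$, $L$ and $p$ gives

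$$
|G^0-\mathcal G|\lesssim e^{-cp|z-z'|},\qquad\Big|G^0(z,z)-\frac1{2\sigma}-\mathcal G(z,z)+\frac1{2p}\Big|\lesssim e^{-cp\,d(z)}.\tag{C2}
$$

Also $|\mathcal G(z,z)-1/2p|\lesssim e^{-p\,d(z)}/p$. The terms linear in $W$ are therefore $O(\ell^{-2})$. They differ between the two problems by $O(\int W/d^2)=O(\ell^{-3})$. The Hilbert–Schmidt norms satisfy

$$
\|X\|_2^2+\|Y\|_2^2\lesssim(p\ell)^{-3},\qquad\|X-Y\|_2^2\lesssim\min(\ell^{-2},p^{-1}\ell^{-3}).\tag{C3}
$$

The trace needs care because $\chi$ is singular at $1$. Choose $\theta=C/\ell$ so that $\theta\ge2\|X-Y\|_2$. The ordered eigenvalues of $X$ and $Y$ satisfy the Hoffman–Wielandt inequality $\sum_j(x_j-y_j)^2\le\|X-Y\|_2^2$ [14]. The function $\chi$ is decreasing, and there are two cases.

- If $y_j\ge\frac12$, then $(1-\theta)y_j\le x_j$, so $\chi((1-\theta)y_j)\ge\chi(x_j)$.
- If $y_j<\frac12$, then $\chi((1-\theta)y_j)\ge\chi(y_j)\ge\chi(x_j)-2y_j|x_j-y_j|$.

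Hence

$$
{\rm Tr}\,\chi((1-\theta)Y)\ge{\rm Tr}\,\chi(X)-2\|Y\|_2\|X-Y\|_2,\tag{C4}
$$

and the same holds with $X$ and $Y$ exchanged. By Eq. (C3), the last term integrates to $O(\ell^{-3}\ln\ell)$.

Take a near-maximizer $W$ of either problem and use $(1-\theta)W$ in the other. The factor $1-\theta$ changes the linear terms by $O(\ell^{-3})$. It remains to exchange $\rho(ds)$ and $ds/4\pi$ in the trace term of the first problem. Comparison with $W=0$ shows that this nonpositive term is $O(\ell^{-2})$, so the exchange costs $O(\ell^{-4})$ on $p\le C/\ell$. On larger $p$ it costs at most $C\int_0^{p_0}p^3(p\ell)^{-3}dp=O(\ell^{-3})$. Each maximum is thus at least the other minus $O(\ell^{-3}\ln\ell)$, which proves Eq. (3.8).

## Appendix D: On the derivation of the force below $T_c$

In this appendix $v_b=0$, $t=s+\lambda$ and $y$ is large. We write

$$
\tau=L^{-2},\qquad u=\kappa L,\qquad D=\sum_i\delta_i,\qquad\epsilon=\frac{\ln y}y,\qquad\epsilon_2=\epsilon^2+\frac\epsilon L.
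$$

References [7,10] also expand about a flat ground state. Here the surface layers are neither solved nor assumed to be nearly flat. They enter only through $D$.

***Derivation of the behavior of the ground state***

The second eigenvector of $H$ has one sign change, so it has the form $h\varphi$ with $\varphi$ odd under reflection. Since $h$ increases toward the middle,

$$
h_i|\varphi_i|\le\sum_{j=i}^N(h_jh_{j+1})^{1/2}|\varphi_{j+1}-\varphi_j|\qquad(i\le N).
$$

By the Cauchy–Schwarz inequality, the second eigenvalue is at least $\lambda+\tau$.

We remove the ground-state pole by defining

$$
\Gamma_i(t)=G_{ii}(t)-\frac{h_i^2}{L-D}\,\frac\tau{t(t+\tau)}.
$$

The constraint (2.2) becomes

$$
\frac{h_i^2\,\mathcal Y}{L-D}=\mu-\nu_i,\qquad\nu_i=4\pi\Big[\int\rho(ds)\,\Gamma_i-R_c-\alpha V_i\Big],\tag{D1}
$$

where $\mathcal Y=4\pi[g(\lambda)-g(\lambda+\tau)]=\ln(1+\tau/\lambda)+O(\tau\ln L)$.

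For $t\le\tau$, the bound on the second eigenvalue gives $0\le\Gamma_i\le2G_{ii}(\tau)\lesssim L$. For $t\ge\tau$, Eqs. (B1) and (B2) give $|G_{ii}-1/2\sigma|\lesssim\kappa^{-1}(1+\kappa d_i)^{-2}$. Integrating, and using $w(\lambda)=R_c+O(1/L)$, we find $|\nu_i|\lesssim1/d_i$.

At the middle layer $h=1$, so $\mathcal Y/(L-D)=\mu+O(1/L)$. Concavity gives $L-D\gtrsim L$. It follows that

$$
\delta_i\lesssim\frac1{\mu d_i},\qquad D\lesssim\epsilon L,\qquad\lambda\le\frac{e^{-cy}}{L^2}.\tag{D2}
$$

Apply this to a film of thickness $d\ge L_0$ with $\mu d$ large. By concavity, the slope of $h$ in its middle third is $O(1/\mu d^2)$. Some layer there must then have $-V\le U\lesssim1/\mu d^3$. The window argument used for Eq. (A3) transfers this bound to layer $i$ of the original film, with $d=d_i$. For bounded $\mu d_i$ the same bound follows from Eq. (A4), and for $2\le d_i<L_0$ it follows from Eq. (D2). Thus Eq. (B3) holds.

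We may now use the refined form of Eq. (B2). Let $\mu d_i\ge y_0$. The range $t\ge\tau$ contributes $O[\epsilon(d_i)/d_i]$ to $\int\rho(ds)\,|\Gamma_i-\bar\Gamma_i|$. For $t\le\tau$ we have $|\Gamma_i-\bar\Gamma_i|\lesssim\min[L,\epsilon(d_i)/Lt]$, which contributes $O[\epsilon(d_i)\ln(\mu d_i)/L]$. Setting $\lambda=0$ in the flat integral costs $O(\lambda L)$. Inserting Eq. (B1), and writing $z_i=(i-\frac12)/L$, we obtain

$$
\nu_i=\frac{\nu(z_i)}L+O\Big(\frac{\ln^2(\mu d_i)}{\mu d_i^2}+\frac1{d_i^2}\Big),\tag{D3}
$$

where

$$
\begin{aligned}
\nu(z)&=\int_0^\infty du\Big[\frac{2e^{-2u}+e^{-2uz}+e^{-2u(1-z)}}{1-e^{-2u}}-\frac2{u(1+u^2)}\Big]\\
&=\psi(\tfrac12)-\tfrac12\big[\psi(z)+\psi(1-z)\big].
\end{aligned}\tag{D4}
$$

The last step is Gauss's integral for the digamma function $\psi$.

Since $\nu(\frac12)=0$, Eq. (D1) at the middle layer gives

$$
q=\mu D+O(y^{-1}\ln^2y+L^{-1}).\tag{D5}
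$$

At the other layers with $\mu d_i\ge y_0$ it gives

$$
\delta_i=\frac{\nu(z_i)}y+O\Big(\epsilon(d_i)^2+\frac1{\mu d_i^2}\Big).\tag{D6}
$$

Now $\nu(z)=1/2z+O(1)$ for $z\le\frac12$. The error terms in Eq. (D6) sum to $O(1/\mu)$, and the layers with $\mu d_i<y_0$ also contribute $O(1/\mu)$ to $D$. Hence $\mu D=\ln\min(y,L)+O(1)$. This proves Eq. (3.13).

***Derivation of the behavior of the reflection coefficient***

Normalize $h_N=1$, which changes each $\delta_j$ by $O(U_*)=O(1/yL^2)$. The quantity $M$ is the minimum of the left half of the form (A2) for $h^{(0)}$. Its value on the flat minimizer $\bar\varphi_j=\cosh\kappa(j-\frac12)/\cosh\kappa(N-\frac12)$ is

$$
M_1=\bar M-\frac t{\cosh^2\kappa(N-\frac12)}\sum_{j<N}\Big[(1-c_j)\sinh^2\kappa j+\delta_j\cosh^2\kappa(j-\tfrac12)\Big],
$$

where $c_j=h_jh_{j+1}$.

The first variation of the form at $\bar\varphi$ is $2\sum_jJ_j\,\delta(\varphi_{j+1}-\varphi_j)$, with $J_j=t\sum_{i\le j}(c_j-h_i^2)\bar\varphi_i$. Since $0\le J_j\le c_jtD$, completing the square gives

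$$
0\le M_1-M\le\sum_jJ_j^2/c_j\le Lt^2D^2.
$$

Furthermore, $\delta_{j+1}\le1-c_j\le\delta_j$. Summation by parts then shows that the sum in $M_1$ equals $\sum_{j\le N}\delta_j\cosh2uz_j+O(\kappa De^u)$.

Write $\cosh2uz_j=1+(\cosh2uz_j-1)$. The first part sums to $D/2$. The second vanishes quadratically at the wall, so Eq. (D6) suffices to evaluate it. With $\bar r=e^{-(2N-1)\kappa}$ we obtain

$$
\frac{r-\bar r}{\bar r}=u\Big[\frac DL+\frac{I(u)}y+O\big(\epsilon_2(1+u)^Ce^u\big)\Big],\qquad I(u)=2\int_0^{1/2}\nu(z)(\cosh2uz-1)\,dz.\tag{D7}
$$

***Derivation of the behavior of the force***

We linearize

$$
E'(k)=\int\rho(ds)\,\frac{\kappa r^2}{e^{2k\kappa}-r^2}
$$

about $\bar r$. The refined form of Eq. (B2) gives $r-\bar r\lesssim\epsilon\min(u,u^{-2})$. The remainder is therefore at most $C\int\rho(ds)\,\kappa(r-\bar r)^2/(1-r)^3\lesssim\epsilon^2/L^3$. For $0\le k\le3$, the linear term is, up to $O(\epsilon_2/L^3)$,

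$$
\frac1{4\pi L^3}\int_0^\infty\frac{u^3\,du}{\sinh^2u}\Big[\frac DL+\frac{I(u)}y\Big]=\frac{3\zeta(3)}{8\pi L^3}\Big[\frac DL+\frac{c_0}y\Big],\qquad c_0\equiv\frac2{3\zeta(3)}\int_0^\infty\frac{u^3I(u)}{\sinh^2u}\,du.\tag{D8}
$$

Three further terms are $O(\epsilon_2/L^3)$: the difference $B(\lambda)-f_b=O(\mu\lambda+\lambda^{3/2})$, the error $(1+\mu)U_*^2$, and the cost $O(\lambda/L)$ of setting $\lambda=0$ in the flat term. That flat term is

$$
\bar P(L)=\frac12\int\rho(ds)\ln\frac{1-e^{-2(L+1)\kappa(s)}}{1-e^{-2L\kappa(s)}}.
$$

Using Eq. (B6) for the films of thickness $L$ and $L+1$ therefore gives

$$
\frac{D_L}L-C\epsilon_2\le\frac{8\pi L^3}{3\zeta(3)}\big[P(L)-\bar P(L)\big]-\frac{c_0}y\le\frac{D_{L+1}}L+C\epsilon_2.\tag{D9}
$$

It remains to bound $\mathcal Z=|D_{L+1}-D_L|/L$. Let $\tilde V=V^{(k_0+1)}$ be the trial potential that produced the lower bound. By Eq. (D9), $f(L+1)-S(\tilde V)\lesssim(\mathcal Z+\epsilon_2)/L^3$.

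Let $(\lambda_a,\Psi_a)$ be the normalized eigenpairs for the true potential on $L+1$ layers, and $(\tilde\lambda_b,\tilde\Psi_b)$ those for $\tilde V$. Using Eq. (2.2) and expanding in both bases, as in the proof of Klein's inequality, gives

$$
f(L+1)-S(\tilde V)\ge\frac12\sum_{a,b}\langle\Psi_a|\tilde\Psi_b\rangle^2\int_{\lambda_a}^{\tilde\lambda_b}\big[g(\lambda_a)-g(t)\big]dt.
$$

Every term is nonnegative. Keep those with $a=1$ and $b\ge2$. The bound on the second eigenvalue also applies to $\tilde V$, so by Eq. (D2) each of these integrals is $\gtrsim y/L^2$. Hence

$$
\|\Psi_1-\tilde\Psi_1\|^2\lesssim\frac{\mathcal Z+\epsilon_2}{yL}.
$$

On the middle third of the film, the two unnormalized profiles agree within $O(\epsilon_2)$, by Eq. (D6). Their squared norms differ by $L\mathcal Z+O(\epsilon_2)$. Thus $\mathcal Z\lesssim\|\Psi_1-\tilde\Psi_1\|+\epsilon_2$. Since $1/yL\le\epsilon_2$, the last two estimates give $\mathcal Z\lesssim\epsilon_2$.

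Finally, $\frac12[\bar P(L)+\bar P(L-1)]=\zeta(3)[1+O(L^{-2})]/(8\pi L^3)$ and $\epsilon_2\lesssim\epsilon^2+L^{-2}$. Equations (D5) and (D9) now yield Eq. (3.11).

***Derivation of the value of $c_0$***

Kummer's formula states that $\int_0^1\ln\Gamma(z)\sin2\pi kz\,dz=(\gamma_E+\ln2\pi k)/2\pi k$. After an integration by parts it gives $\int_0^1\nu(z)(1-\cos2\pi kz)\,dz=\ln(\pi k/2)$. Expanding $\cosh2uz$ in a Fourier series on $[-\frac12,\frac12]$, we find

$$
I(u)=-2u\sinh u\sum_{k\ge1}\frac{(-1)^k\ln(\pi k/2)}{u^2+\pi^2k^2}.
$$

Split the logarithm as $\ln(u/2)+\ln(\pi k/u)$, and use

$$
\frac{\ln(a/u)}{a^2+u^2}={\rm PV}\!\int_0^\infty\frac{v\,dv}{(v^2+a^2)(v^2-u^2)},\qquad\sum_{k\ge1}\frac{2v(-1)^k}{v^2+\pi^2k^2}=\frac1{\sinh v}-\frac1v.
$$

With a lower cutoff $v_0\to0$, the $1/v$ term is elementary, and $\int_{v_0}^\infty dv/\sinh v=\ln(2/v_0)+o(1)$. The result is

$$
I(u)=-\ln\frac u2-\frac{\sinh u}u\,{\rm PV}\!\int_0^\infty\frac{v^2\,dv}{(v^2-u^2)\sinh v}.
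$$

In Eq. (D8) the second term produces the double integral of $u^2v^2/[(v^2-u^2)\sinh u\sinh v]$, which vanishes by antisymmetry. The first term is evaluated by differentiating

$$
\int_0^\infty\frac{u^a\,du}{\sinh^2u}=2^{1-a}\,\Gamma(a+1)\,\zeta(a)
$$

at $a=3$. This gives $c_0=2\ln2-\psi(4)-\zeta'(3)/\zeta(3)$, which is Eq. (3.12).
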